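\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\title{Casimir Operator on Tensor Product\\ of Highest Weight Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a tensor product of irreducible highest weight modules is completely reducible if and only if the quadratic Casimir operator is diagonalizable on it. In general, the monodromy filtration defined by the nilpotent part of this operator has completely reducible layers, and the Loewy length of the tensor product equals $2m-1$, where $m$ is the maximal size of a Jordan block. This holds for arbitrary highest weights and any number of factors, over every symmetrizable Kac--Moody algebra and its quantum group. For graded modules, $q$ may be a root of unity.

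\medskip\noindent
{\it Key words:} highest weight modules; tensor product; complete reducibility; Casimir operator; Jantzen filtration; nearby cycles

\noindent
{\it Mathematics Subject Classification:} 17B10; 17B37; 17B67; 32S60
\end{abstract}

\section{Introduction}

Let $V$ and $Z$ be irreducible highest weight modules over a complex semi-simple Lie algebra or its quantum group. When one of them is infinite-dimensional, $V\otimes Z$ need not be completely reducible. One would like to know when it is, and what its structure is otherwise. There is an obvious obstruction: the Casimir operator is scalar on irreducible modules, so a completely reducible module admits no non-trivial Jordan block of it. We show that this is the only obstruction.

If one factor is finite-dimensional, the tensor product can be studied through the center of the enveloping algebra and projective functors, following Kostant~\cite{Ko} and Bernstein--Gelfand~\cite{BG}. For two arbitrary factors, Mudrov~\cite{M1} proved that $V\otimes Z$ is completely reducible exactly when the product of the Shapovalov forms is non-degenerate on the span of singular vectors. He later expressed the restricted form through the extremal projector, under a regularity assumption~\cite{M2}. To our knowledge, these are the best general results available. They require finding the singular vectors, and they do not describe $V\otimes Z$ when the form degenerates.

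We consider a tensor product $M$ of any number of irreducible highest weight modules, and the nilpotent part $N$ of the Casimir operator on $M$. Our main result, Theorem~\ref{main}, states that the monodromy filtration of $N$ always has completely reducible layers. In particular, $M$ is completely reducible if and only if $N=0$. For two modules over a quantum group, this says that $\mathcal R_{21}\mathcal R$ is diagonalizable. Moreover, the Loewy length of $M$ is exactly $2m-1$, where $m$ is the nilpotency order of $N$, and the same is true for each direct summand. The result covers all symmetrizable Kac--Moody algebras, classical and quantum, and graded modules at roots of unity.

The criterion of~\cite{M1} is valid for every module in category $\mathcal O$ with a non-degenerate contravariant form, see Lemma~\ref{criterion}. Ours fails in that generality, see Example~\ref{sharp}, and its proof needs a geometric input. We embed $M$ and the reversed tensor product in a free algebra and deform the pairing between them. The Jantzen layers of the deformed form turn out to be the primitive parts of $N$. The same form is a symmetrization of Varchenko's form~\cite{V} of a real hyperplane arrangement. Its Jantzen layers are perverse sheaves by the work of Kapranov and Schechtman~\cite{KS}. They are semi-simple by Gabber's theorem on nearby cycles, as extended to arbitrary local systems of rank one by Drinfeld~\cite{D3} and de~Jong~\cite{dJ}. The classical case is then deduced from the Etingof--Kazhdan equivalence~\cite{EK}.

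Several ideas are borrowed. The dictionary between quantum groups and sheaves on configuration spaces, in which tensor product corresponds to nearby cycles, is due to Schechtman--Varchenko~\cite{SV} and Bezrukavnikov--Finkelberg--Schechtman~\cite{BFS}. We prove directly the part of it that we need. The comparison of Jantzen and monodromy filtrations is due to Beilinson and Bernstein~\cite{BB}. Semi-simplicity of monodromy was used as a test for semi-simplicity of $\mathcal D$-modules in~\cite{BeGi}. When one of two factors is finite-dimensional, the classical case of our theorem is akin to the relative hard Lefschetz theorem for Soergel bimodules~\cite{EW}.

\section{Preliminaries}

Let $\g$ be a complex symmetrizable Kac--Moody algebra~\cite{Kac}, for instance a semi-simple Lie algebra, with Cartan subalgebra $\h$ and simple roots $\Pi$. Put $\Gamma_+=\mathbb Z_+\Pi$ and write $\eta\succ\mu$ if $\eta-\mu\in\Gamma_+\setminus\{0\}$. Scale the standard invariant form so that $(\alpha,\beta)\in\mathbb Z$ for $\alpha,\beta\in\Pi$. Choose $\rho\in\h^*$ with $2(\rho,\alpha)=(\alpha,\alpha)$ for $\alpha\in\Pi$, and set $c(\mu)=(\mu,\mu+2\rho)$.

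In the quantum case fix a complex number $q\neq0,\pm1$ and its logarithm. All modules, submodules and homomorphisms are graded by $\h^*$, and $q^{h_\lambda}$ acts on a weight space $X[\mu]$ by $q^{(\lambda,\mu)}$. Let $\tilde U$ be the Hopf algebra generated by $q^{\pm h_\alpha}$ and by elements $e_\alpha$, $f_\alpha$ of weights $\alpha$, $-\alpha$, for $\alpha\in\Pi$, with
\begin{gather*}
[e_\alpha,f_\beta]=\delta_{\alpha\beta}\frac{q^{h_\alpha}-q^{-h_\alpha}}{q-q^{-1}},\qquad
\Delta(e_\alpha)=e_\alpha\otimes q^{h_\alpha}+1\otimes e_\alpha,\qquad
\Delta(f_\alpha)=f_\alpha\otimes1+q^{-h_\alpha}\otimes f_\alpha .
\end{gather*}
In terms of $\hat e_\alpha=(q-q^{-1})q^{-h_\alpha}e_\alpha$, the first two formulas read
\begin{gather}\label{rel}
\hat e_\alpha f_\beta-q^{(\alpha,\beta)}f_\beta\hat e_\alpha=\delta_{\alpha\beta}\big(1-q^{-2h_\alpha}\big),\qquad
\Delta(\hat e_\alpha)=\hat e_\alpha\otimes1+q^{-h_\alpha}\otimes\hat e_\alpha .
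\end{gather}
The quantum group $U_q(\g)$ is obtained from $\tilde U$ by dividing its positive and negative parts by the kernels of the standard Hopf pairing between them~\cite{D1,L}. If $\g$ is semi-simple and $q$ is not a root of unity, this amounts to the Serre relations, and all submodules of the tensor products considered below are automatically graded. That is the setting of~\cite{M1}. At roots of unity one obtains graded modules over the small quantum group.

Let $\mathcal O$ be the category of modules over $\g$ or $U_q(\g)$ with finite-dimensional weight spaces whose weights lie in finitely many sets $\lambda-\Gamma_+$. Its irreducible objects are the highest weight modules $L(\lambda)$. A non-zero weight vector is \emph{singular} if all $e_\alpha$ kill it. The \emph{Loewy length} of a module is the least length of a finite filtration with completely reducible quotients, or $\infty$ if there is none.

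Every $X\in\mathcal O$ carries a \emph{Casimir operator} $\Omega=\Omega_X$, a module endomorphism natural in $X$. In the classical case it is the usual quadratic one~\cite[Chapter~2]{Kac}, and it acts on singular vectors of weight $\mu$ by $c(\mu)$. In the quantum case we use the following standard consequences of the double construction~\cite{D1,D2}. The universal R-matrix $\mathcal R$ defines a braiding $\check R$ on $\mathcal O$, and
\begin{gather}\label{braiding}
\check R_{X,Y}(v\otimes w)=q^{(\mu,\eta)}w\otimes v\qquad\text{for singular }v\in X[\mu]\text{ and all }w\in Y[\eta].
\end{gather}
The operator $\Omega$ is $q^{2h_\rho}$ times the inverse Drinfeld element. It acts on singular vectors of weight $\mu$ by $q^{c(\mu)}$ and satisfies
\begin{gather}\label{ribbon}
\Omega_{X\otimes Y}=\check R_{Y,X}\check R_{X,Y}(\Omega_X\otimes\Omega_Y).
\end{gather}

In both cases let $N$ be the nilpotent part of $\Omega$, taken on each weight space. On any finite set of weight spaces it is a polynomial in $\Omega$. Hence $N$ is a module endomorphism, it is compatible with passing to subquotients, and it kills singular vectors. In particular, it vanishes on completely reducible modules.

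For a nilpotent endomorphism $N$ of an object $X$ of an abelian category, define the \emph{primitive parts}
\begin{gather*}
P_k(X)=\big(\ker N\cap\im N^k\big)\big/\big(\ker N\cap\im N^{k+1}\big),\qquad k\geqslant0 .
\end{gather*}
The \emph{monodromy filtration} is the unique finite increasing filtration $W$ of $X$ such that $NW_j\subset W_{j-2}$ and $N^j\colon\mathrm{gr}^W_j\to\mathrm{gr}^W_{-j}$ is an isomorphism for $j\geqslant0$. By~\cite[Section~1.6]{De},
\begin{gather}\label{lefschetz}
W_j=\sum_{a,b\geqslant0,\ a-b=j}\ker N^{a+1}\cap\im N^b,\qquad
\mathrm{gr}^W_jX\simeq\bigoplus_{i\geqslant0}P_{|j|+2i}(X).
\end{gather}
The isomorphism is functorial. Applying these constructions to each weight space, we extend them to all $X\in\mathcal O$, where $N$ may be only locally nilpotent.

Throughout the paper,
\begin{gather*}
V_a=L(\lambda_a),\qquad M=V_1\otimes\dots\otimes V_r,\qquad M'=V_r\otimes\dots\otimes V_1,
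\end{gather*}
with $r\geqslant2$ and arbitrary $\lambda_1,\dots,\lambda_r\in\h^*$.

\section{Contravariant forms and Jantzen layers}

We call a symmetric bilinear form on a module \emph{contravariant} if different weight spaces are orthogonal and $\langle f_\alpha v,w\rangle=\langle v,\hat e_\alpha w\rangle$. In the classical case read $\hat e_\alpha=e_\alpha$. This differs from the convention of~\cite{M1} by a non-zero factor on each weight space. A highest weight module has a unique contravariant form equal to $1$ on a chosen highest vector, and its kernel is the maximal proper submodule. The product of these forms on $V_1,\dots,V_r$ is a non-degenerate contravariant form $\langle\cdot,\cdot\rangle$ on $M$, called \emph{canonical}. The same applies to $M'$.

For $X\in\mathcal O$ let $X^+$ be the span of singular vectors and put $X^-=\sum_\alpha f_\alpha X$. For $X=V\otimes Z$, the next lemma is the criterion of~\cite{M1}.

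\begin{Lemma}\label{criterion}
Suppose that $X\in\mathcal O$ has a non-degenerate contravariant form. The following are equivalent: $i)$~$X$ is completely reducible; $ii)$~$X=X^++X^-$; $iii)$~the form is non-degenerate on $X^+$.
\end{Lemma}
\begin{proof}
We have $X^+=(X^-)^\perp$. Counting dimensions in each weight space, we see that both (ii) and (iii) are equivalent to $X=X^+\oplus X^-$. This decomposition holds for irreducible modules, hence follows from~(i). Conversely, it implies by descending induction on weights that $X$ is a sum of highest weight submodules. A reducible one would contain a singular vector belonging to $X^-$, which is impossible.
\end{proof}

Put $A=\CC[[s]]$. Let $E$ be a finite-dimensional complex vector space and $b$ a symmetric $A$-bilinear form on $E_A=E\otimes A$, possibly degenerate. Set $E^k=\{v\in E_A\mid b(v,E_A)\subset s^kA\}$. The \emph{Jantzen layers} are
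\begin{gather*}
J_k(E)=E^k\big/\big(E^{k+1}+sE^{k-1}\big)\simeq\big(E^k+sE_A\big)\big/\big(E^{k+1}+sE_A\big),\qquad k\geqslant1 .
\end{gather*}
In an orthogonal basis of $E_A$, the layer $J_k(E)$ is spanned by the basis vectors whose square has order exactly $k$ in $s$. Therefore $s^{-k}b|_{s=0}$ is a non-degenerate form on $J_k(E)$. The layers are additive in orthogonal sums, and the kernel of $b$ does not contribute to them. They vanish if $b$ is independent of $s$, or if it is non-degenerate at $s=0$.

Two mutually adjoint maps between spaces with such forms preserve the submodules $E^k$ and induce adjoint maps of the layers. So if $E$ is a module with finite-dimensional weight spaces and $b$ is contravariant, then $J_k(E)$, formed weight by weight, is a module with a non-degenerate contravariant form.

\section{Tensor product in a free algebra}\label{SecFree}

In this section we consider the quantum case and realize the primitive parts of $M$ as Jantzen layers. We use Lusztig's form on a free algebra~\cite[Chapter~1]{L} and the familiar device of representing a highest vector by an extra letter, cf.~\cite{BFS,R}.

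Let $\mathcal T$ be the free associative algebra on letters $x_\alpha$, $\alpha\in\Pi$, of weights $-\alpha$, and $y_1,\dots,y_r$ of weights $\lambda_1,\dots,\lambda_r$. For elements $v$, $w$ of weights $\mu$, $\eta$ put $\chi(v,w)=q^{(\mu,\eta)}$. Define a symmetric form on words $v=v_1\cdots v_n$ and $w=w_1\cdots w_n$ by
\begin{gather}\label{form}
(v,w)=\sum_\sigma\ \prod_{i<j,\ \sigma(i)>\sigma(j)}\chi(v_i,v_j),
\end{gather}
where $\sigma$ runs over the permutations with $w_{\sigma(i)}=v_i$ for all $i$. Words of different lengths are orthogonal. Sorting the terms by $\sigma(1)$ or by $\sigma(n)$, we find that left and right multiplication by a letter $x$ have the adjoints
\begin{gather*}
\partial_xw=\sum_{w=w'xw''}\chi(x,w')\,w'w'',\qquad \partial'_xw=\sum_{w=w'xw''}\chi(x,w'')\,w'w'' .
\end{gather*}
In particular, the kernel of the form is a two-sided ideal. Put
\begin{gather*}
f_\alpha v=x_\alpha v-\chi(x_\alpha,v)\,vx_\alpha,\qquad \hat e_\alpha v=\partial_{x_\alpha}v .
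\end{gather*}
Both operators obey the rule $\partial(vw)=(\partial v)w+\chi(x_\alpha,v)\,v\,\partial w$. It gives
\begin{gather*}
\hat e_\alpha f_\beta v=q^{(\alpha,\beta)}f_\beta\hat e_\alpha v+\delta_{\alpha\beta}\big(1-\chi(x_\alpha,v)^2\big)v .
\end{gather*}
By~\eqref{rel}, $\mathcal T$ is a $\tilde U$-module and the multiplication $\mathcal T\otimes\mathcal T\to\mathcal T$ is a module map. The submodule $\tilde V_a$ generated by $y_a$ has highest weight $\lambda_a$, and $V_a$ is its irreducible quotient. We take the image of $y_a$ as the highest vector of $V_a$.

Let $\mathcal D_+$ be the span of the words in which each of $y_1,\dots,y_r$ occurs once, in this order. Define $\mathcal D_-$ by the reverse order and put $\mathcal D=\mathcal D_+\oplus\mathcal D_-$. Let $\mathcal D_x\subset\mathcal D$ be spanned by the words ending in some $x_\alpha$, and set
\begin{gather*}
K=\tilde V_1\cdots\tilde V_r\oplus\tilde V_r\cdots\tilde V_1\subset\mathcal D .
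\end{gather*}

\begin{Lemma}\label{splitting}
There is an orthogonal decomposition $\mathcal D=K\oplus\mathcal D_x$, and the projection $\varpi\colon\mathcal D\to K$ satisfies $\varpi(x_\alpha v)=f_\alpha\varpi(v)$. The form~\eqref{form} is contravariant on $K$ and descends to the quotient module $M\oplus M'$ of $K$.
\end{Lemma}
\begin{proof}
For a sequence $\mathbf i$ of simple roots let $x_{\mathbf i}$ and $f_{\mathbf i}$ be the corresponding monomials. The product $(f_{\mathbf i_1}y_1)\cdots(f_{\mathbf i_r}y_r)$ equals $x_{\mathbf i_1}y_1\cdots x_{\mathbf i_r}y_r$ plus words in the same letters with a smaller sum of positions of the $y_a$. So these products and the words ending in some $x_\alpha$ form a basis of $\mathcal D_+$, and similarly for $\mathcal D_-$. Hence $\mathcal D=K\oplus\mathcal D_x$, and the two summands of $K$ are isomorphic to the tensor products of the $\tilde V_a$.

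The joint kernel of the operators $\partial'_{x_\alpha}$ is a subalgebra containing all $y_a$. If $v$ lies in it, then
$\partial'_{x_\alpha}f_\beta v=\delta_{\alpha\beta}\big(\chi(x_\alpha,v)-\chi(x_\beta,v)\big)v=0$.
So it contains $K$, and $K\perp\mathcal D_x$. For $v\in K$ we have $f_\alpha v\equiv x_\alpha v$ modulo $\mathcal D_x$, and also $x_\alpha\mathcal D_x\subset\mathcal D_x$. This proves the formula for $\varpi$ and contravariance.

The same argument applies to words with a single letter $y_a$. It shows that the kernel of $\tilde V_a\to V_a$, which is the kernel of the form on $\tilde V_a$, is orthogonal to all of $\mathcal T$. Since the kernel of~\eqref{form} is an ideal, the form descends to $M\oplus M'$.
\end{proof}

Let $\tau\colon M\to M'$ be the action of the positive half twist braid. Thus $\tau=(\tau_2\otimes\mathrm{id})\check R_{V_1,M_2}$, where $\tau_2$ is the half twist of $M_2=V_2\otimes\dots\otimes V_r$. Define $\tau'\colon M'\to M$ similarly. By~\eqref{ribbon}, the full twist $Q=\tau'\tau$ is
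\begin{gather}\label{twist}
Q=q^{-c(\lambda_1)-\dots-c(\lambda_r)}\,\Omega_M .
\end{gather}

\begin{Lemma}\label{gram}
The form~\eqref{form} restricts to the canonical forms on $M$ and $M'$. For $v\in M$ and $w\in M'$, one has $(v,w)=\langle\tau v,w\rangle=\langle v,\tau'w\rangle$.
\end{Lemma}
\begin{proof}
We have $\partial_{y_1}f_\alpha=\chi(y_1,x_\alpha)f_\alpha\partial_{y_1}$ and $f_\alpha1=0$. Therefore $\partial_{y_1}w_1$ is the scalar $(y_1,w_1)$ for every $w_1\in\tilde V_1$. Let $v_2$ and $w_2$ be weight vectors of $\mathcal T$ not involving $y_1$. Then
\begin{gather*}
(y_1v_2,w_1w_2)=(y_1,w_1)(v_2,w_2),\qquad (y_1v_2,w_2w_1)=\chi(y_1,w_2)(y_1,w_1)(v_2,w_2).
\end{gather*}
Use induction on the number of factors, the case of one factor being clear. Together with~\eqref{braiding}, these identities give $(v,w)=\langle v,w\rangle$ for $w\in M$ and $(v,w)=\langle\tau v,w\rangle$ for $w\in M'$, provided $v\in y_1\otimes M_2$. The subspace $y_1\otimes M_2$ generates $M$ under the $f_\alpha$, as one sees from the formula for $\Delta(f_\alpha)$. In all these pairings $f_\alpha$ is adjoint to $\hat e_\alpha$, so the equalities hold for every $v\in M$. Reversing the order of the factors proves the remaining statements.
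\end{proof}

Fix $\xi\in\CC^\times$ and $u\in A$ with $u^{-2}=\xi+s$. Define a form $b$ on $\mathcal D\otimes A$ by
\begin{gather}\label{deformed}
b(v,w)=\begin{cases}(v,w)&\text{if }v,w\in\mathcal D_+\text{ or }v,w\in\mathcal D_-,\\ u\,(v,w)&\text{if }v\in\mathcal D_\pm,\ w\in\mathcal D_\mp .\end{cases}
\end{gather}
Lemma~\ref{splitting} remains true for $b$. Let $M_\xi\subset M$ be the generalized $\xi$-eigenspace of $Q$. Since $Q$ is invertible, $M$ is the direct sum of the submodules $M_\xi$.

\begin{Proposition}\label{layers}
For every $k\geqslant1$, the module $J_k(K)$ is isomorphic to $P_{k-1}(M_\xi)$.
\end{Proposition}
\begin{proof}
We may replace $K$ with $M\oplus M'$. By Lemma~\ref{gram}, $\langle\tau v,\tau w\rangle=\langle Qv,w\rangle$ for $v,w\in M$. So for $v',w'\in M'$,
\begin{gather*}
b(v+v',w+w')=\langle v'+u\tau v,\,w'+u\tau w\rangle+u^2\big\langle(s+\xi-Q)v,\,w\big\rangle .
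\end{gather*}
The substitution $v'\mapsto v'+u\tau v$ is an $A$-linear module automorphism, and the first summand is a non-degenerate form on $M'$ in the new variable. Hence $J_k(K)$ is the $k$-th layer of $M$ with the form $\langle(s+\xi-Q)v,w\rangle$. A series $\sum v_is^i$ belongs to $M^k$ if and only if
\begin{gather*}
(Q-\xi)v_0=0,\qquad (Q-\xi)v_i=v_{i-1},\quad 1\leqslant i\leqslant k-1 .
\end{gather*}
The constant terms of such series form $\ker(Q-\xi)\cap\im(Q-\xi)^{k-1}$. It remains to note that $Q-\xi$ is a non-zero multiple of $N$ on $M_\xi$, by~\eqref{twist}, and is invertible on the other generalized eigenspaces.
\end{proof}

\section{Jantzen filtration for a hyperplane arrangement}\label{SecArr}

Let $\mathcal H$ be a finite set of linear hyperplanes in $\mathbb R^d$ with zero intersection. Choose an equation for each of them. A \emph{face} $F$ is a non-empty set of all points at which the equations have prescribed signs $F_H\in\{+,0,-\}$. Open faces are \emph{chambers}. We write $F\leqslant F'$ if $F\subset\overline{F'}$. For a face $F$ and a chamber $C$, let $FC$ be the chamber with signs $F_H$ where $F_H\neq0$, and $C_H$ elsewhere.

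Let $\mathcal A$ be the category of finite-dimensional complex vector spaces $Y$ with idempotent operators $\ve_F$, indexed by faces, such that $\ve_{\{0\}}=1$ and
\begin{enumerate}\itemsep=0pt
\item[(a)] $\ve_F\ve_{F'}=\ve_{F'}=\ve_{F'}\ve_F$ if $F\leqslant F'$;
\item[(b)] $\ve_{F''}\ve_{F'}\ve_F=\ve_{F''}\ve_F$ if some segment joining $F$ to $F''$ meets $F'$;
\item[(c)] $\ve_{F'}\colon\ve_FY\to\ve_{F'}Y$ is bijective if $F$ and $F'$ span the same subspace and lie in it on opposite sides of a common face of codimension one.
\end{enumerate}
These conditions pass to invariant subspaces and to quotients by them. Denote by $U\subset\CC^d$ the complement of the complexified hyperplanes. We use two results on perverse sheaves.

\begin{Theorem}[Kapranov--Schechtman]\label{KS}
The category $\mathcal A$ is equivalent to the category of perverse sheaves on $\CC^d$ that are smooth along the stratification defined by $\mathcal H$. On $U$, the sheaf corresponding to $Y$ is a shifted local system with stalk $\ve_CY$ at the points of a chamber $C$. Its monodromy around the wall between $C$ and an adjacent chamber $C'$ is $\ve_C\ve_{C'}$.
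\end{Theorem}
This is~\cite[Theorem~8.1 and Section~9]{KS}, in the formulation of~\cite[Sections~2 and~4]{Ba}. The convention on orientation of loops will play no role.

\begin{Theorem}[Drinfeld, de Jong]\label{Gabber}
Let $\mathcal F$ be an irreducible perverse sheaf on a complex algebraic variety, of rank one on its smooth locus, and let $z$ be a regular function. Let $T_u$ be the unipotent part of the monodromy of the nearby cycles $\Psi_z\mathcal F$. Then the monodromy filtration of $T_u-1$ has semi-simple layers.
\end{Theorem}
This is statement~3 of Kashiwara's conjecture as formulated in~\cite[Section~1]{D3}. The main theorem of that paper reduces it, rank by rank, to a conjecture of de~Jong, which is proved in~\cite{dJ} for ranks at most two. For sheaves of geometric origin it is Gabber's theorem, see~\cite[Section~5]{BB}.

Now distinguish a hyperplane $H_0\in\mathcal H$, with equation $z=0$. Choose weights $a_H\in\CC^\times$ for $H\neq H_0$ and an invertible series $a_{H_0}\in A$ with non-zero linear term. Let $E$ be the vector space with basis the chambers. Varchenko's form~\cite{V} on $E_A$ is
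\begin{gather*}
b(C,C')=\prod_{H\text{ separates }C\text{ and }C'}a_H .
\end{gather*}
Define operators on $E_A$ by $\ve_FC=b(C,FC)\,FC$.

\begin{Lemma}\label{projectors}
The operator $\ve_F$ is a self-adjoint projector onto the span of the chambers $C\geqslant F$. These projectors satisfy {\rm(a)--(c)}.
\end{Lemma}
\begin{proof}
Clearly $\ve_F$ is a projector with the stated image. Let $C'\geqslant F$ be a chamber. A hyperplane separating $FC$ from $C'$ contains $F$, while one separating $C$ from $FC$ does not. Hence
\begin{gather}\label{gate}
b(C,C')=b(C,FC)\,b(FC,C')=b(\ve_FC,C').
\end{gather}
So the kernel of $\ve_F$ is orthogonal to its image, and $\ve_F$ is self-adjoint. If $F\leqslant F'$, then $\im\ve_{F'}\subset\im\ve_F$, which is the first equality in~(a). The second follows from $F'(FC)=F'C$ and~\eqref{gate} with $C'=F'C$.

It suffices to check $\ve_{F''}\ve_{F'}C=\ve_{F''}C$ in (b) for chambers $C\geqslant F$. If $F''_H=0$, then $F'_H\in\{0,F_H\}$, and so $(F'C)_H=C_H$. Thus $F''(F'C)=F''C$. If $H$ separates $C$ from $F'C$, then $F'_H=-C_H$ and $F_H\in\{0,C_H\}$, which forces $F''_H=F'_H$. Such an $H$ does not separate $F'C$ from $F''C$. Therefore $b(C,F'C)\,b(F'C,F''C)=b(C,F''C)$, and (b) follows.

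If $F$ and $F'$ have the same span, then $C\mapsto F'C$ is a bijection from the chambers above $F$ to those above $F'$. The coefficients $b(C,F'C)$ are invertible, whence~(c).
\end{proof}

It follows that $E_A/s^nE_A$ and its subquotients $E_A/E^n$ and $J_k(E)$, $k<n$, are objects of $\mathcal A$. The next proof adapts the argument of~\cite[Section~4]{BB}.

\begin{Proposition}\label{semisimple}
For every $k\geqslant1$, the object $J_k(E)\in\mathcal A$ is semi-simple.
\end{Proposition}
\begin{proof}
The layers do not depend on the choice of a uniformizer of $A$, so we may assume that $a_{H_0}$ is a constant multiple of $e^s$. Take $n>k$ and put $Y=E_A/E^n$. The kernel of $s^{n-i}$ on $Y$ is $E^i/E^n$, so
\begin{gather}\label{viaY}
J_k(E)\simeq\big(\ker s^{n-k}+sY\big)\big/\big(\ker s^{n-k-1}+sY\big).
\end{gather}

We first identify the perverse sheaf $\mathcal Y$ corresponding to $Y$. For a chamber $C$ we have $\ve_Cv=b(v,C)C$ and $b(C,C)=1$. Hence $\ve_CY\simeq A/s^nA$, these subspaces span $Y$, and the operators $\ve_C$ have no common kernel on $Y$. So $\mathcal Y$ has no non-zero subobject or quotient supported outside $U$, and it is the intermediate extension of its restriction to $U$. This restriction is a shifted local system of free $A/s^nA$-modules of rank one, with monodromy $a_H^2$ around $H$. Loops around the hyperplanes generate $H_1(U,\mathbb Z)$. Therefore the local system is $\mathcal L\otimes z^*\mathcal J$, where $\mathcal L$ has rank one over $\CC$, and $\mathcal J$ is the local system on $\CC^\times$ with stalk $A/s^nA$ and monodromy $e^{2s}$.

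Let $j$ be the embedding of $\{z\neq0\}$ in $\CC^d$, and let $\mathcal F$ be the intermediate extension of $\mathcal L[d]$ to $\CC^d$. Put $\mathcal G=j^*\mathcal F\otimes z^*\mathcal J$. Intermediate extension commutes with tensoring by a local system on the ambient space, so
\begin{gather*}
\mathcal Y=j_{!*}\mathcal G=\mathcal P/\mathcal K,\qquad \mathcal P=j_!\mathcal G,\qquad \mathcal K=\ker(j_!\mathcal G\to j_*\mathcal G).
\end{gather*}
As $j$ is affine, $j_!$ is exact on perverse sheaves. Hence the equalities $\ker s^i=\im s^{n-i}$ pass from $\mathcal J$ to $\mathcal P$. For $1\leqslant i\leqslant n$ let $\mathcal P^i\subset\mathcal P$ be the preimage of $\mathcal K$ under $s^{n-i}$. Then
\begin{gather*}
s^{n-1}\mathcal P^i=s^{i-1}\big(\mathcal K\cap\im s^{n-i}\big)=s^{i-1}\big(\mathcal K\cap\ker s^i\big)=\ker s\cap s^{i-1}\mathcal K .
\end{gather*}
By~\eqref{viaY}, $J_k(E)$ corresponds to $(\mathcal P^k+s\mathcal P)/(\mathcal P^{k+1}+s\mathcal P)$. The map $s^{n-1}$ has kernel $s\mathcal P$, so it identifies this quotient with
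\begin{gather}\label{primK}
\big(\ker s\cap s^{k-1}\mathcal K\big)\big/\big(\ker s\cap s^k\mathcal K\big).
\end{gather}

Finally we recall Beilinson's description of $\mathcal K$~\cite{Be}. Normalize $\Psi_z$ to preserve perversity. Then $\mathcal K$ is the subobject of monodromy invariants in $\Psi_z\mathcal G=\Psi_z\mathcal F\otimes A/s^nA$. Let $\Psi\subset\Psi_z\mathcal F$ be the direct summand on which the monodromy $T$ is unipotent. Then $\mathcal K$ is the kernel of $\log T\otimes1+1\otimes2s$ on $\Psi\otimes A/s^nA$. Take $n$ so large that $(\log T)^n=0$. The coefficient of $s^{n-1}$ then defines an isomorphism $\mathcal K\to\Psi$, under which $s$ becomes $-\frac12\log T$. So~\eqref{primK} is a primitive part of $\Psi$ with respect to $\log T$, or equivalently to $T-1$. It is semi-simple by Theorem~\ref{Gabber} and~\eqref{lefschetz}.
\end{proof}

\begin{Corollary}\label{complement}
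Put $J'=\sum_{F\neq\{0\}}\ve_FJ_k(E)$. Then $J_k(E)=J'+(J')^\perp$.
\end{Corollary}
\begin{proof}
The subspace $J'$ is invariant, so it has an invariant complement. All $\ve_F$ with $F\neq\{0\}$ vanish on this complement. As they are self-adjoint, it is orthogonal to $J'$.
\end{proof}

\section{Complete reducibility of $V_1\otimes\dots\otimes V_r$}

We return to the setting of Section~\ref{SecFree}, with $\xi$ and $u$ fixed. Take a finite family of simple roots $(\alpha_i)_{i\in I}$, repetitions allowed, and put $\mu=\sum_a\lambda_a-\sum_i\alpha_i$. In the real space with coordinates $t_i$, $i\in I$, and $z$, consider the following hyperplanes and weights:
\begin{gather*}
\begin{array}{ll}
t_i=t_j,\quad i\neq j,&\quad a_H=q^{(\alpha_i,\alpha_j)},\\[2pt]
t_i=az,\quad 1\leqslant a\leqslant r,&\quad a_H=q^{-(\alpha_i,\lambda_a)},\\[2pt]
z=0,&\quad a_{H_0}=u\prod_{a<a'}q^{(\lambda_a,\lambda_{a'})}.
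\end{array}
\end{gather*}
They satisfy the assumptions of Section~\ref{SecArr}. Let $E_I$ be the span of chambers.

A chamber is determined by the order of the numbers $t_i$ and $z,2z,\dots,rz$ on the real line. We record it as a \emph{labelled word} in distinct letters $x_i$, $i\in I$, and $y_1,\dots,y_r$. The $y_a$ appear in increasing order if $z>0$ and in decreasing order if $z<0$, and all such words occur. Replacing $x_i$ with $x_{\alpha_i}$ gives a map $v\mapsto\bar v$ from $E_I$ to $\mathcal D[\mu]$. Let $\iota_I\colon\mathcal D[\mu]\to E_I$ send a word to the sum of all its labellings.

For a chamber $C$ and a word $w$, the labellings of $w$ correspond to the permutations in the sum~\eqref{form} for $(\bar C,w)$. Each separating hyperplane other than $H_0$ corresponds to one inversion. The hyperplane $H_0$ accounts for all inversions among the $y_a$ and for the factor $u$ in~\eqref{deformed}. Thus $b(v,\iota_Iw)=b(\bar v,w)$. By Lemma~\ref{splitting}, the maps
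\begin{gather*}
p_I\colon E_I\to K[\mu],\quad p_I(v)=\varpi(\bar v),\qquad\text{and}\qquad\iota_I\colon K[\mu]\to E_I
\end{gather*}
are mutually adjoint. They induce adjoint maps of Jantzen layers, and $p_I\iota_I$ is multiplication by a positive integer. Fix $k\geqslant1$, put $P=J_k(K)$, and let $J'\subset J_k(E_I)$ be as in Corollary~\ref{complement}.

\begin{Lemma}\label{faces}
One has $\iota_I(P^-[\mu])\subset J'$ and $p_I(J')\subset P^-[\mu]$.
\end{Lemma}
\begin{proof}
Since $\ve_F$ is a self-adjoint projector, $\ve_FJ_k(E_I)$ is the $k$-th layer of the restriction of $b$ to $\im\ve_F$. If $F\not\subset H_0$, all chambers above $F$ lie on one side of $H_0$. The restricted form is then independent of $s$, and this layer is zero.

For a non-empty $S\subset I$, let $F_S^\pm$ be the ray on which $z=0$, $t_i=0$ for $i\notin S$, and the remaining $t_i$ are equal and have sign $\pm$. It is a face, and every non-zero face $F\subset H_0$ satisfies $F\geqslant F_S^\pm$ for some $S$ and some sign. By~(a), these rays suffice to span $J'$.

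The chambers above $F_S^-$ are the concatenations of an ordering of $\{x_i\}_{i\in S}$ with a labelled word for $I\setminus S$. Let $B_S$ be the span of such orderings. On $B_S\cdot E_{I\setminus S}\simeq B_S\otimes E_{I\setminus S}$, the form $b$ is the product of a form on $B_S$ independent of $s$ with the form $b$ on $E_{I\setminus S}$. Diagonalizing the first factor, we see that the $k$-th layer is the image of $B_S\cdot E^k_{I\setminus S}$. The rays $F_S^+$ are treated in the same way. So $J'$ is the image in $J_k(E_I)$ of
\begin{gather}\label{Jprime}
\sum_{\varnothing\neq S\subset I}\big(B_S\cdot E^k_{I\setminus S}+E^k_{I\setminus S}\cdot B_S\big)\subset E_I^k .
\end{gather}

For $w\in K[\mu+\alpha]^k$, the element
\begin{gather*}
\iota_I(f_\alpha w)=\sum_{i\colon\alpha_i=\alpha}\Big(x_i\cdot\iota_{I\setminus\{i\}}(w)-q^{-(\alpha,\mu+\alpha)}\,\iota_{I\setminus\{i\}}(w)\cdot x_i\Big)
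\end{gather*}
belongs to~\eqref{Jprime}. This proves the first inclusion. For $v\in E^k_{I\setminus S}$ and an ordering $i_1,\dots,i_l$ of $S$, Lemma~\ref{splitting} gives
\begin{gather*}
p_I(x_{i_1}\cdots x_{i_l}\cdot v)=f_{\alpha_{i_1}}\cdots f_{\alpha_{i_l}}\,p_{I\setminus S}(v),\qquad p_I(v\cdot x_{i_1}\cdots x_{i_l})=0 .
\end{gather*}
As $p_{I\setminus S}(v)\in K^k$ and $l\geqslant1$, the second inclusion follows.
\end{proof}

\begin{Proposition}\label{quantum}
Over $U_q(\g)$, all primitive parts of $M$ are completely reducible.
\end{Proposition}
\begin{proof}
The map $p_I\colon J_k(E_I)\to P[\mu]$ is onto, so $P[\mu]=p_I(J')+p_I\big((J')^\perp\big)$ by Corollary~\ref{complement}. By Lemma~\ref{faces}, the first summand lies in $P^-$. By the same lemma and adjointness, the second is orthogonal to $P^-$, hence lies in $P^+$. Every weight $\mu$ of $P$ arises from some family $(\alpha_i)$, so $P=P^++P^-$. Then $P$ is completely reducible by Lemma~\ref{criterion}. By Proposition~\ref{layers}, $P\simeq P_{k-1}(M_\xi)$, where $k\geqslant1$ and $\xi\in\CC^\times$ are arbitrary.
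\end{proof}

Complete reducibility can be lost under specialization, so the classical case needs more than the limit $q\to1$.

\begin{Proposition}\label{classical}
Over $\g$, all primitive parts of $M$ are completely reducible.
\end{Proposition}
\begin{proof}
Let $\hbar$ be a formal parameter, $q=e^{\hbar/2}$, and $\mathbb K$ an algebraic closure of $\CC((\hbar))$. As an abstract field, $\mathbb K$ is isomorphic to $\CC$. Up to a shift of grading and a scalar factor in $\Omega$, the quantum tensor product and its Casimir operator depend only on $q$ and on the elements $q^{(\alpha,\lambda_a)}$. An isomorphism $\mathbb K\to\CC$ takes them to numbers of the same form, for some complex $q$ and some other highest weights. So Proposition~\ref{quantum} holds over $\mathbb K$.

We use~\cite[Theorem~4.2]{EK}. Let $\mathcal O[[\hbar]]$ and $\mathcal O_\hbar$ be the classical and quantum categories $\mathcal O$ of topologically free $\CC[[\hbar]]$-modules. Equip the first with Drinfeld's associator and the braiding $\mathrm{flip}\circ q^{t}$, where $t$ is the tensor inverse to the invariant form on $\g$. The theorem provides an equivalence of braided tensor categories $\Phi\colon\mathcal O[[\hbar]]\to\mathcal O_\hbar$ that is isomorphic to the identity on the underlying graded $\CC[[\hbar]]$-modules. It takes $L(\lambda)[[\hbar]]$ to the irreducible quantum module of highest weight $\lambda$, more precisely to the lattice generated by its highest vector.

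For $X\in\mathcal O$ put $X_q=\bigoplus_\mu\Phi(X[[\hbar]])[\mu]\otimes_{\CC[[\hbar]]}\mathbb K$. This functor is exact and preserves characters. The modules $L(\lambda)_q$ are irreducible, and $M_q\simeq(V_1)_q\otimes\dots\otimes(V_r)_q$. Classically, $\Omega_{X\otimes Y}=\Omega_X\otimes1+1\otimes\Omega_Y+2t$. So $q^\Omega$ satisfies~\eqref{ribbon}, and therefore~\eqref{twist}, in $\mathcal O[[\hbar]]$. Since $\Phi$ preserves full twists, the quantum Casimir operator of $M_q$ is $q^{\Omega_M}$. Its nilpotent part is the classical $N$ times an invertible operator commuting with $N$. Hence $P_k(M_q)=X_q$ for $X=P_k(M)$, and $X_q$ is completely reducible.

A homomorphism $L(\lambda)_q\to X_q$ is determined by the image of the highest vector, which is subject to linear equations over $\CC((\hbar))$. After rescaling, we find a basis of $\Hom(L(\lambda)_q,X_q)$ that preserves the lattices. As $\Phi$ is fully faithful, we get
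\begin{gather*}
\dim_{\mathbb K}\Hom(L(\lambda)_q,X_q)=\dim_\CC\Hom(L(\lambda),X)
\end{gather*}
for all $\lambda$. So the socle of $X$ has the same character as the socle of $X_q$, which is the character of $X$. Thus $X$ is completely reducible.
\end{proof}

One more lemma is needed to bound the Loewy length from below.

\begin{Lemma}\label{two}
The operator $N$ vanishes on every $Y\in\mathcal O$ of Loewy length at most two.
\end{Lemma}
\begin{proof}
Let $Y_1\subset Y$ and $Y/Y_1$ be completely reducible. Then $N$ induces a homomorphism $Y/Y_1\to Y_1$. If it is non-zero, there is $v\in Y[\mu]$, singular modulo $Y_1$, with $Nv\neq0$. The singular vector $Nv$ generates a direct summand $L(\mu)$ of $Y_1$. Dividing $Y$ by a complement of it in $Y_1$, we may assume $Y_1=L(\mu)$. Then $e_\alpha v\in L(\mu)[\mu+\alpha]=0$. So $v$ is singular and $Nv=0$, a contradiction.
\end{proof}

We are ready to prove the main result.

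\begin{Theorem}\label{main}
Let $\g$ be a symmetrizable Kac--Moody algebra, and let $M$ be a tensor product of finitely many irreducible highest weight modules over $\g$ or over $U_q(\g)$, $q\neq0,\pm1$. Let $X$ be $M$ or any non-zero direct summand of $M$.
\begin{enumerate}\itemsep=0pt
\item[$i)$] $X$ is completely reducible if and only if the Casimir operator is diagonalizable on $X$.
\item[$ii)$] All layers $\mathrm{gr}^W_jX$ of the monodromy filtration of $N$ are completely reducible.
\item[$iii)$] The Loewy length of $X$ equals $2m-1$, where $m\leqslant\infty$ is the supremum of the sizes of Jordan blocks of the Casimir operator on $X$.
\end{enumerate}
\end{Theorem}
\begin{proof}
The module $P_k(X)$ is a direct summand of $P_k(M)$. So (ii) follows from Propositions~\ref{quantum} and~\ref{classical} and from~\eqref{lefschetz}.

If $m$ is finite, then $\mathrm{gr}_j^WX=0$ for $|j|\geqslant m$, and the Loewy length is at most $2m-1$. Conversely, let $0=X_0\subset\dots\subset X_l=X$ have completely reducible quotients, and put $X_i=0$ for $i<0$. Lemma~\ref{two} gives $NX_i\subset X_{i-2}$. So $N^kX\neq0$ implies $l\geqslant2k+1$. This proves (iii), and (i) is its case $m=1$.
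\end{proof}

Combining this with~\eqref{ribbon} and Lemma~\ref{criterion}, we obtain the following.

\begin{Corollary}
For irreducible highest weight $U_q(\g)$-modules $V$ and $Z$, the following are equivalent: $V\otimes Z$ is completely reducible; the canonical form is non-degenerate on $(V\otimes Z)^+$; the operator $\mathcal R_{21}\mathcal R$ is diagonalizable on $V\otimes Z$. The same holds over $\g$, with the invariant tensor $t$ in place of $\mathcal R_{21}\mathcal R$.
\end{Corollary}

\section{Special cases}

This section concerns the classical case. We first show that the hypotheses of Theorem~\ref{main} are needed and that all odd Loewy lengths occur.

\begin{Example}\label{sharp}
Let $Y$ be the Verma module of highest weight $0$ over $\mathfrak{sl}(2)$. It is not completely reducible, although $\Omega_Y=0$. Since $Y=\CC\otimes Y$, irreducibility of the factors cannot be dropped. The direct sum of $Y$ and its contragredient dual also has $\Omega=0$, and it carries a non-degenerate contravariant form. So the theorem does not follow from the existence of the canonical form.
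\end{Example}

\begin{Example}
Over $\mathfrak{sl}(2)$, the module $\CC^2\otimes L(-\rho)$ has top weight $0$ and weight spaces of dimension at most two. The operator $f_\alpha e_\alpha$ is non-zero on the weight space $-\alpha$, and its square vanishes there, because $e_\alpha f_\alpha$ kills the top vector. Hence $N\neq0=N^2$. On the exterior tensor product of $k$ copies of this module, over $\mathfrak{sl}(2)^{\oplus k}$, we have $N=N_1+\dots+N_k$ and $N^k\neq0=N^{k+1}$. This is a tensor product of two irreducible modules, of Loewy length $2k+1$.
\end{Example}

When one factor is finite-dimensional, the criterion involves the other only through its annihilator.

\begin{Corollary}
Let $\g$ be semi-simple, and let $V$, $Z$, $Z'$ be irreducible highest weight modules with $\dim V<\infty$ and $\operatorname{Ann}Z\subset\operatorname{Ann}Z'$. Then the Loewy length of $V\otimes Z'$ does not exceed that of $V\otimes Z$. In particular, $V\otimes Z'$ is completely reducible if $V\otimes Z$ is.
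\end{Corollary}
\begin{proof}
The module $V\otimes Z$ has finite length, so $\Omega$ has a minimal polynomial $\varphi$ on it. The operator $\varphi(\Omega)$ comes from a matrix in $\operatorname{End}(V)\otimes U(\g)$ whose entries lie in $\operatorname{Ann}Z$. So it also kills $V\otimes Z'$, and we apply Theorem~\ref{main}(iii).
\end{proof}

\begin{Example}
Let $\g$ be untwisted affine, and let $V$ and $Z$ be irreducible highest weight modules such that the levels of $V$, $Z$ and $V\otimes Z$ are non-critical. At a non-critical level, the Sugawara operator $L_0$ is a non-zero multiple of $\Omega$ minus the degree derivation~\cite[Section~12.8]{Kac}. So the coset operator $L_0^V\otimes1+1\otimes L_0^Z-L_0^{V\otimes Z}$ is a constant plus a non-zero multiple of $\Omega_{V\otimes Z}$. Thus $V\otimes Z$ is completely reducible over $\g$ exactly when the coset operator is diagonalizable. No integrability or admissibility is required.
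\end{Example}

\section{On the kernel of the canonical form}

The theorem also locates the first weights at which the criterion of~\cite{M1} fails, and identifies the kernel of the form there. We treat the classical and quantum cases together.

\begin{Proposition}
Suppose that the canonical form is non-degenerate on $M^+[\eta]$ for all $\eta\succ\mu$. Then $N=0$ on these weight spaces $M[\eta]$, and $N^2=0$ on $M[\mu]$. The kernel of the canonical form on $M^+[\mu]$ equals $N(M[\mu])$.
\end{Proposition}
\begin{proof}
For $\eta\succ\mu$ we have $M[\eta]=M^+[\eta]\oplus M^-[\eta]$. By descending induction, $N$ vanishes on $M[\eta]$. Hence $N(M[\mu])\subset M^+[\mu]\subset\ker N$. For $P=P_0(M)$ we get
\begin{gather*}
P[\eta]=M[\eta]\quad\text{for }\eta\succ\mu,\qquad P^+[\mu]=M^+[\mu]/N(M[\mu]).
\end{gather*}
The Casimir operator is self-adjoint with respect to the canonical form. This is standard in the classical case, and follows from Lemma~\ref{gram} and~\eqref{twist} in the quantum case. So $N$ is self-adjoint, and the canonical form induces a non-degenerate contravariant form on $P=\ker N/(\ker N\cap\im N)$. As $P$ is completely reducible, this form is non-degenerate on $P^+[\mu]$ by Lemma~\ref{criterion}.
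\end{proof}

For two factors, it follows that the corank of the extremal twist of~\cite{M1,M2} at such a weight is the number of Jordan blocks of size two of the Casimir operator. We do not give a closed formula for the Jordan type of $\Omega$ in terms of the highest weights. By Theorem~\ref{main} and~\eqref{lefschetz}, the Jordan types on the weight spaces determine the layers $\mathrm{gr}^W_jM$ up to isomorphism, since a completely reducible module is determined by its character.

\begin{thebibliography}{99}
\small\itemsep=0pt

\bibitem{Ba} Bapat A., Recollement for perverse sheaves on real hyperplane arrangements, arXiv:1810.13126.

\bibitem{Be} Beilinson A., How to glue perverse sheaves, in $K$-theory, Arithmetic and Geometry, \textit{Lecture Notes in Math.}, Vol.~1289, Springer, Berlin, 1987, 42--51.

\bibitem{BB} Beilinson A., Bernstein J., A proof of Jantzen conjectures, \textit{Adv. Soviet Math.} \textbf{16} (1993), Part~1, 1--50.

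\bibitem{BeGi} Bellamy G., Ginzburg V., Hamiltonian reduction and nearby cycles for mirabolic $\mathcal D$-modules, arXiv:1207.1797.

\bibitem{BG} Bernstein J.N., Gelfand S.I., Tensor products of finite and infinite dimensional representations of semisimple Lie algebras, \textit{Compositio Math.} \textbf{41} (1980), 245--285.

\bibitem{BFS} Bezrukavnikov R., Finkelberg M., Schechtman V., Factorizable sheaves and quantum groups, \textit{Lecture Notes in Math.}, Vol.~1691, Springer, Berlin, 1998, arXiv:q-alg/9712001.

\bibitem{dJ} de Jong A.J., A conjecture on arithmetic fundamental groups, \textit{Israel J. Math.} \textbf{121} (2001), 61--84.

\bibitem{De} Deligne P., La conjecture de Weil.~II, \textit{Publ. Math. IH\'ES} \textbf{52} (1980), 137--252.

\bibitem{D1} Drinfeld V.G., Quantum groups, in Proceedings of the International Congress of Mathematicians (Berkeley, 1986), Amer. Math. Soc., Providence, RI, 1987, 798--820.

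\bibitem{D2} Drinfeld V.G., On almost cocommutative Hopf algebras, \textit{Leningrad Math.~J.} \textbf{1} (1990), 321--342.

\bibitem{D3} Drinfeld V., On a conjecture of Kashiwara, \textit{Math. Res. Lett.} \textbf{8} (2001), 713--728, arXiv:math/0108050.

\bibitem{EW} Elias B., Williamson G., Relative hard Lefschetz for Soergel bimodules, \textit{J.~Eur. Math. Soc.} \textbf{23} (2021), 2549--2581.

\bibitem{EK} Etingof P., Kazhdan D., Quantization of Lie bialgebras, part~VI: quantization of generalized Kac--Moody algebras, \textit{Transform. Groups} \textbf{13} (2008), 527--539, arXiv:math/0004042.

\bibitem{Kac} Kac V.G., Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem{KS} Kapranov M., Schechtman V., Perverse sheaves over real hyperplane arrangements, \textit{Ann. of Math.} \textbf{183} (2016), 619--679, arXiv:1403.5800.

\bibitem{Ko} Kostant B., On the tensor product of a finite and an infinite dimensional representation, \textit{J.~Funct. Anal.} \textbf{20} (1975), 257--285.

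\bibitem{L} Lusztig G., Introduction to quantum groups, Birkh\"auser, Boston, 1993.

\bibitem{M1} Mudrov A.I., Contravariant form on tensor product of highest weight modules, \textit{SIGMA} \textbf{15} (2019), 026, arXiv:1709.08394.

\bibitem{M2} Mudrov A., Contravariant forms and extremal projectors, arXiv:1911.09933.

\bibitem{R} Rosso M., Quantum groups and quantum shuffles, \textit{Invent. Math.} \textbf{133} (1998), 399--416.

\bibitem{SV} Schechtman V., Varchenko A., Quantum groups and homology of local systems, in Algebraic Geometry and Analytic Geometry (Tokyo, 1990), Springer, Tokyo, 1991, 182--197.

\bibitem{V} Varchenko A., Bilinear form of real configuration of hyperplanes, \textit{Adv. Math.} \textbf{97} (1993), 110--144.

\end{thebibliography}

\end{document}
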